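# Homology stability for symplectic groups: slope one, and the exception at $\mathbb F_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a commutative ring of finite stable rank. We prove that $H_i(\mathrm{Sp}_{2n}(R))$ is stable for $2n\ge 2i+\mathrm{sr}(R)$ if $2$ is invertible in $R$ or in the coefficients. For general $R$ the best previous range had slope $2/3$. We also show that some hypothesis is necessary: if $R$ has a residue field $\mathbb F_2$, the optimal integral slope is exactly $2/3$.

## 1. Introduction

Let $R$ be a nonzero commutative ring and $\mathrm{sr}(R)$ its stable rank, normalised so that fields have stable rank $1$. For an abelian group $L$, consider the stabilisation map
$$\psi\colon H_i(\mathrm{Sp}_{2n}(R);L)\longrightarrow H_i(\mathrm{Sp}_{2n+2}(R);L).$$

### Previous results

Mirzaii and van der Kallen [1] proved that $\psi$ is bijective for $n\ge 2i+\mathrm{sr}(R)+3$. The best general result is due to Sierra and Wahl [3]: $\psi$ is surjective for $3i\le 2n-\kappa$ and bijective for $3i\le 2n-\kappa-2$. Here $\kappa=0$ for principal ideal domains. Otherwise $\kappa=2\,\mathrm{usr}(R)+2$, where $\mathrm{usr}(R)\ge\mathrm{sr}(R)$ is the unitary stable rank.

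Slope one or better was known in special cases, notably for fields other than $\mathbb F_2$ [5], for local rings with infinite residue field [6, 7], and rationally for $R=\mathbb Z$ [8].

### New results

Fix an integer $c\ge1$ with $\mathrm{sr}(R)\le 2c$.

**Theorem A.** *Suppose that $L$ is a $\mathbb Z[1/2]$-module, or that $0$ is a sum of an odd number of units of $R$. Then $\psi$ is bijective for $n\ge i+c$.*

The condition on units holds if $2\in R^\times$, if $R$ contains a field other than $\mathbb F_2$, or if $R$ is local with residue field other than $\mathbb F_2$. For $\mathbb Z$, and for every Dedekind domain, Theorem A gives stability with $\mathbb Z[1/2]$-coefficients for $i<n$.

**Theorem B.** *For every $L$, the map $\psi$ is surjective for $3i\le 2n-2c+2$ and bijective for $3i\le 2n-2c$.*

This replaces the constant $2\,\mathrm{usr}(R)+2$ of [3] by $2\lceil \mathrm{sr}(R)/2\rceil-2$.

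**Theorem C.** *If there is a ring homomorphism $R\to\mathbb F_2$, then for all $k\ge1$,*
$$H_{2k}(\mathrm{Sp}_{6k}(R),\mathrm{Sp}_{6k-2}(R);\mathbb F_2)\ne0 .$$

For such rings the slope $2/3$ therefore cannot be improved, either mod $2$ or integrally. If also $\mathrm{sr}(R)\le2$, as for $\mathbb Z$ and $\mathbb F_2$, then by Theorem B these are the first nonzero relative groups. Wang [10] proved an analogous sharpness result for general linear groups by a different method.

The first step towards these theorems doubles, in homology, the slope of the bound $\lfloor (n-\mathrm{sr}(R)-2)/2\rfloor$ of [1].

**Theorem D.** *The poset $\mathcal{IU}(R^{2n})$ of isotropic unimodular sequences is $(n-c-1)$-acyclic.*

If $R$ is generated by its units, then either $0$ is an odd sum of units, or counting summands mod $2$ defines a homomorphism $R\to\mathbb F_2$. So for these rings Theorems A and C decide whether integral slope-one stability holds. For rings satisfying neither condition, we obtain only Theorem B at the prime $2$. We do not claim that slope one is optimal.

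**Sources of the method.** The complex $D$ below is a version of the disordered arc complex of [3]. Our double complexes are chain-level forms of the nerve theorem of [1], and the filtration arguments follow [4]. The use of coherent cone points to kill higher differentials is inspired by the refined nerve theorem of [9].

## 2. Preliminaries

Throughout, $W$ is a module with an alternating form $\lambda$, possibly singular. A *symplectic module of genus $g$* is a stably free module of rank $2g$ with a nonsingular alternating form. It is free if $g\ge c$, since stably free modules of rank at least $\mathrm{sr}(R)$ are free. A symplectic submodule of $W$ splits off orthogonally.

An isotropic unimodular sequence $v_1,\dots,v_k$ in a symplectic module has *isotropic duals* $y_1,\dots,y_k$, meaning that $\lambda(v_i,y_j)=\delta_{ij}$ and $\lambda(y_i,y_j)=0$.

For $x,y\in W$ with $\lambda(x,y)=0$ we have isometries
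$$\varepsilon_{x,y}(z)=z+\lambda(z,y)x+\lambda(z,x)y,\qquad T_x(z)=z+\lambda(z,x)x .$$

**Lemma 2.1** (compare [3]). *Let $M\subset P\subset W$ be submodules, with $M$ symplectic of genus at least $c$. Let $\varphi\colon W\to R$ be linear with $\varphi(P)=R$. Then there is an isometry $\varepsilon$ of $W$ with $(\varepsilon-1)W\subset P$ and $\varphi(\varepsilon M)=R$.*

*Proof.* Choose $x\in P\cap M^\perp$ with $\varphi(M)+R\varphi(x)=R$. As $M$ is free of rank at least $\mathrm{sr}(R)$, there is $y\in M$ such that $z\mapsto\varphi(z)+\lambda(z,y)\varphi(x)$ is surjective on $M$. Take $\varepsilon=\varepsilon_{x,y}$. ∎

**Corollary 2.2.** *For $n\ge c+1$, the group $\mathrm{Sp}_{2n}(R)$ is transitive on unimodular vectors.*

*Proof.* Write $R^{2n}=\langle e,f\rangle\perp M$ with $\lambda(e,f)=1$. By Lemma 2.1 we may assume that the $M$-component of the given vector is unimodular. Some $\varepsilon_{e,y}$ with $y\in M$ makes its $e$-coefficient $1$, and some $\varepsilon_{f,y'}$ then removes its $M$-component. Finish in $\mathrm{SL}_2(R)$. ∎

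**Grading convention.** Chain complexes of simplicial complexes and semi-simplicial sets are augmented and *graded by the number of vertices*. Thus $H_q(X)$ means $\widetilde H_{q-1}(|X|)$. We write simplices as products of degree-one symbols, and $\partial$ is the graded derivation sending each symbol to $1$. Group homology has its usual grading.

We use the following theorem of van der Kallen [4, Theorem 2.6], restated as Theorem 1.1 in the arXiv version of [2].

**Theorem 2.3.** *Let $v$ be a unimodular sequence of length $l\ge0$ in $R^N$, and let $p<N$. The semi-simplicial set of sequences $w$ in $R^p+e_{p+1}$ such that $(w,v)$ is unimodular has $H_j=0$ for $j\le p-\mathrm{sr}(R)-l$.*

## 3. Isotropic complexes

Let $A\subset W$ be a subset and $P\subset W$ a submodule. Call $a_1,\dots,a_q$ *$P$-unimodular* if the map $P\to R^q$, $p\mapsto(\lambda(a_i,p))_i$, is onto. Let $I(A,P)$ be the simplicial complex of pairwise orthogonal $P$-unimodular subsets of $A$. We write its oriented chains with anticommuting symbols $[a]$.

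For $B\subset A$, filter these chains by the number of vertices outside $B$. The $j$-th graded piece is
$$\bigoplus_\rho\ [\rho]\cdot C_*\big(I(B\cap\rho^\perp,\,P\cap\rho^\perp)\big), \tag{3.1}$$
where $\rho$ runs over the simplices with $j$ vertices, all outside $B$.

**Lemma 3.1.** *Let $P=M\oplus V$ with $M$ symplectic and $\lambda(V,P)=0$. Then $H_*(I(P,P))$ is generated by cycles each of which is supported on a symplectic submodule of $P$.*

*Proof.* Induct on the genus of $M$, and use (3.1) with $B=M$. It suffices to show that the homology of each graded piece is generated by leading terms of cycles of the required kind. This is clear for $j=0$.

Let $j\ge1$. The projection $\bar\rho$ of $\rho$ to $M$ is isotropic and unimodular. The complex in (3.1) is $I(Q,Q)$, where $Q=M\cap\rho^\perp$ is the orthogonal sum of $\langle\bar\rho\rangle$ and a symplectic module of smaller genus. By induction its homology is generated by cycles $z$ supported on symplectic submodules $M'\subset Q$.

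Choose isotropic duals $y_i$ of the $\bar\rho_i$ in $M\cap M'^\perp$. Then
$$([\rho_1]-[y_1])\cdots([\rho_j]-[y_j])\,z$$
is a cycle with leading term $[\rho]z$. It is supported on the symplectic module $\langle\rho_1,y_1,\dots,\rho_j,y_j\rangle\perp M'$. ∎

Call $(A,P)$ a *pair* if $A+P=A$. A *core of genus $g$* in $(A,P)$ is a pair $(A_0,P_0)$, with $A_0\subset A$ and $P_0\subset P$, of one of the following types.

1. $P_0=M$ is symplectic of genus $g$, and $A_0=a+M$ with $a\perp M$.
2. $P_0=M\perp Rf$ with $M$ symplectic of genus $g-1$, and $A_0=\{0,a\}+P_0$ with $a\perp M$ and $\lambda(a,f)=1$.
3. As in type 2, but with $A_0=a+P_0$. This type is allowed only if $R$ is a field and $c=1$.

**Lemma 3.2.** *Suppose that $(A,P)$ has a core of genus $g\ge c+1$, and let $\varphi\colon W\to R$ be linear with $\varphi(P)=R$. Then $(A\cap\ker\varphi,P\cap\ker\varphi)$ has a core of the same type and of genus $g-1$.*

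*Proof.* Moving the core by Lemma 2.1, we may assume that $\varphi(M)=R$. Write $\varphi|_M=\lambda(h,-)$ with $h\in M$, and choose $y\in M$ with $\varphi(y)=1$. Replace $M$, $a$ and (if present) $f$ by $M\cap\langle h,y\rangle^\perp$, $a-\varphi(a)y$ and $f-\varphi(f)y$. ∎

**Proposition 3.3.** *If a pair $(A,P)$ has a core of genus $g$, then $H_q(I(A,P))=0$ for $q\le g-c$.*

*Proof.* Induct on $g$. For $g<c$ there is nothing to prove. For $g=c$ we only need a vertex. In types 2 and 3 take $a$; in type 1 use that $M$ is free. So let $g\ge c+1$ and $q\le g-c$.

**Step 1: reduction to $P=P_0$.** By passing to a directed union, we may assume that $P=P_0+Rx_1+\dots+Rx_r$. We reduce from $r\ge1$ to $r-1$, keeping the type and genus of the core. After subtracting an element of $P_0$ from $x_r$, we have $x_r\perp M$, and in types 2 and 3 also $x_r\perp a$.

Let $F=P_0\oplus Rb_1\oplus\dots\oplus Rb_r$, a free module. Let $\pi\colon F\to P$ be the identity on $P_0$ and send $b_i$ to $x_i$. Put
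$$\Omega=\{w\in F^*: w(b_r)=1,\ w(b_i)=0\text{ for }i<r\}.$$
Form a double complex $K$ spanned by the elements $(w_1,\dots,w_j)\otimes[a_1]\cdots[a_l]$, with $j,l\ge0$. Here $w_i\in\Omega$, the $a_i$ form a simplex of $I(A,P)$, and the functionals $w_i$ and $\lambda(a_i,\pi(-))$ are jointly unimodular in $F^*$.

Fixing the $a_i$ and applying Theorem 2.3 shows that $K$ is acyclic in total degrees at most $\operatorname{rank}P_0-\mathrm{sr}(R)$. This number is at least $2g-1-2c\ge g-c$, so $H_q(K)=0$.

Fixing $w=(w_1,\dots,w_j)$ instead gives the chains of $I(A,P_w)$, where $P_w=\pi(\bigcap_i\ker w_i)$.

For $j=1$, the module $P_w$ is generated by $x_1,\dots,x_{r-1}$ and the image of $P_0$ under $p\mapsto p-w_1(p)x_r$. This map is isometric on $M$, and in types 2 and 3 it preserves $\lambda(a,-)$. Project $a$ and the image of $f$ orthogonally away from the image of $M$. This exhibits the image of $P_0$ as the module of a core of the same type and genus.

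For $2\le j\le q+1$, make the same construction in $F\oplus R$, with the form pulled back along $(p,t)\mapsto\pi(p)+ta$. It gives a core of genus $g$ for the preimage of $A$ and the submodule $\ker w_1\subset F$. Apply Lemma 3.2 successively to $w_2,\dots,w_j$, extended by zero, and map the resulting core to $W$. Thus $(A,P_w)$ has a core of genus $g-j+1$. By induction, $H_{q-j+1}(I(A,P_w))=0$.

The spectral sequence of $K$ now shows that $H_q(I(A,P))$ is generated by the images of the groups $H_q(I(A,P_w))$ with $j=1$. This is the required reduction.

**Step 2: reduction to $A=A_0$.** Let $P=P_0$, and use (3.1) with $B=A_0$. For $1\le j\le q$, the pair $(A_0\cap\rho^\perp,P\cap\rho^\perp)$ has a core of genus $g-j$ by Lemma 3.2. Its $H_{q-j}$ therefore vanishes. Hence $H_q(I(A_0,P))\to H_q(I(A,P))$ is onto.

**Step 3: the cores themselves.** Assume now that $(A,P)=(A_0,P_0)$.

*Type 2.* Use (3.1) with $B=P$. For $\rho_1\in a+P$, the module $P\cap\rho_1^\perp$ is a complement of $Rf$, so it is symplectic of genus $g-1$. By Lemma 3.2, the pair $(P\cap\rho^\perp,P\cap\rho^\perp)$ has a type 1 core of genus $g-j$ for $1\le j\le q$. So $H_q(I(P,P))\to H_q(I(A,P))$ is onto.

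This map is also zero. By Lemma 3.1 it suffices to consider a cycle supported on a symplectic submodule $M'\subset P$. The projection $a'$ of $a$ to $M'^\perp$ lies in $a+P$, and $\lambda(a',f)=1$ while $f\perp M'$. So $a'$ is a cone point for the cycle.

*Type 1.* We have $I(a+M,M)\cong I(M,M)$. Since $M$ is free, $(M,M)$ has a type 2 core of genus $g$, and that case has just been proved.

*Type 3.* Form $K$ as in Step 1, with $M$ in place of $P_0$ and with $r=1$, $x_1=f$. Since $\mathrm{sr}(R)=1$, it is acyclic in degrees at most $2g-3$, and $2g-3\ge g-1$.

The module $M'=P_{w_1}$ is symplectic of genus $g-1$. For a hyperplane $M'\cap h^\perp$ of $M'$, the pair $(A,M'\cap h^\perp)$ has a type 3 core of genus $g-1$. By Lemma 3.2, the terms with $j\ge2$ vanish as before. So $H_q(I(A,P))$ is generated by the images of the groups $H_q(I(A,M'))$.

Write $A=a'+Rf+M'$ with $a'\perp M'$, and filter $I(A,M')$ by (3.1) with $B=a'+M'$. For a vertex $\rho_1=a'+tf+h$ with $t\ne0$,
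$$B\cap\rho_1^\perp=a'+\{x\in M':\lambda(h,x)=t\}.$$
Together with $M'\cap h^\perp$, this is a type 3 core of genus $g-1$. As in Step 2, it follows that $H_q(I(B,M'))\to H_q(I(A,M'))$ is onto. Finally, $a'$ is a cone point for $I(B,M')$ in $I(A,P)$. ∎

**Proof of Theorem D.** We use [1, Theorem 3.5]. It says that a poset map $f\colon X\to Y$ is a homology isomorphism in ordinary degrees below $N$ if, for some height function on $Y$, each $f/y$ is $(\mathrm{ht}(y)-1)$-acyclic and each $Y_{>y}$ is $(N-\mathrm{ht}(y)-2)$-acyclic.

Let $Y$ be the face poset of $I(R^{2n},R^{2n})$, and let $f\colon\mathcal{IU}(R^{2n})\to Y$ forget the ordering. If $y$ has $k$ vertices, put $\mathrm{ht}(y)=k-1$. Then $f/y$ is the poset of injective words on $k$ letters, which is $(k-2)$-acyclic [11]. By Proposition 3.3, $Y_{>y}$ is $(n-k-c-1)$-acyclic and $Y$ is $(n-c-1)$-acyclic. Take $N=n-c$. ∎

## 4. The disordered complex and a mixed complex

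Let $A\subset W$ be an affine subspace, that is, a coset of a submodule $P$. A sequence in $A$ is *unimodular in $A$* if it is $P$-unimodular. Put $I(A)=I(A,P)$.

Let $D(A)$ be the semi-simplicial set of sequences $(a_1,\dots,a_l)$ that are unimodular in $A$ and satisfy $\lambda(a_i,a_j)=1$ for $i<j$. We write its chains with noncommuting symbols $(a)$.

An isomorphism of affine subspaces is an affine bijection preserving $\lambda$. It preserves unimodularity. Call $A$ *regular of rank $m$* if it is isomorphic to one of the following models, where $M$ is symplectic of genus $n$:

- $A=M$, with $m=2n$;
- $A=\{x\in M:\lambda(x,u)=1\}$ for a unimodular $u\in M$, with $m=2n-1$.

In the odd model, a sequence is unimodular in $A$ exactly when, together with $u$, it is unimodular in $M$.

For $\tau=(a_1,\dots,a_l)\in D(A)$, the *right link* is the set of $x\in A$ with all $\lambda(a_i,x)=1$. The *left link* is the set of $x\in A$ with all $\lambda(x,a_i)=1$. For $\sigma=\{v_1,\dots,v_k\}\in I(A)$ put
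$$A_\sigma=\{x\in A:\lambda(v_i,x)=1\text{ for all }i\},\qquad V_\sigma=\langle v_i-v_j\rangle .$$
Then $V_\sigma\perp A_\sigma$ and $A_\sigma+V_\sigma=A_\sigma$. A *section* for $\sigma$ is an affine subspace $S$ with $A_\sigma=S\oplus V_\sigma$.

**Lemma 4.1.** *Let $A$ be regular of rank $m$. Both links of a simplex of $D(A)$ with $l$ vertices are regular of rank $m-l$. If $\sigma\in I(A)$ has $k\ge1$ vertices, then sections exist and are regular of rank $m-2k+1$.*

*Proof.* For the links it suffices to treat one vertex $v$. The even case is immediate. In the odd case the links are $v\pm u+\langle v,u\rangle^\perp$.

All sections are isomorphic to $A_\sigma/V_\sigma$, so it suffices to find one. In the even case, choose isotropic duals $y_i$ of the $v_i$, and take
$$S=\sum_i y_i+Rv_1+\langle v_1,y_1,\dots,v_k,y_k\rangle^\perp .$$
In the odd case, $V_\sigma$ is a free isotropic summand of $\langle v_1,u\rangle^\perp$. Its orthogonal there is $V_\sigma\perp M_0$, with $M_0$ symplectic of genus $n-k$. Take $S=v_1+u+M_0$. ∎

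**Lemma 4.2.** *Let $B=S\oplus V$, with $S$ regular of rank $m'$ and $V\perp B$. Projection retracts $D(B)$ onto $D(S)$. The relative chains have a filtration whose $j$-th graded piece, for $j\ge1$, is a sum of complexes $C_{*-j}(D(S'))$ with $S'$ regular of rank $m'-j$.*

*Proof.* A sequence in $B$ is a simplex exactly when its projection is one. Filter by the position $j$ of the last vertex outside $S$. In the graded piece the first $j$ vertices are fixed. The remaining vertices form a simplex in the right link, in $S$, of the projection of the first $j$. ∎

For regular $A$ of rank $m$, let $Z=Z(A)$ be the chain complex spanned by the products
$$[v_1]\cdots[v_k]\,(a_1)\cdots(a_l),\qquad \sigma=\{v_1,\dots,v_k\}\in I(A),\quad (a_1,\dots,a_l)\in D(A_\sigma),$$
with $k,l\ge0$. The symbols $[v]$ anticommute with all symbols.

Fixing $(a_1,\dots,a_l)$ gives the chains of the isotropic complex of its left link. Lemma 4.1 and Proposition 3.3 therefore give
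$$H_q(Z)=0\quad\text{for }q\le\lfloor m/2\rfloor-c,\quad\text{and over a field for }q\le\lceil m/2\rceil-1. \tag{4.1}$$

Let $Z_k\subset Z$ be spanned by the products with at most $k$ symbols $[v]$. Then $Z_0=C_*(D(A))$, and the spectral sequence of this filtration has
$$E^1_{k,p}=\bigoplus_{|\sigma|=k}H_p(D(A_\sigma)).$$
Say that a class $z\in H_p(D(A_\sigma))$ *lifts* if $[\sigma]z$ is congruent modulo $Z_{k-1}$ to a cycle of $Z$. For $k=1$ every class lifts, to $([v]-(v))z$.

**Lemma 4.3.** *Suppose that $H_q(Z)=0$ and that $E^1_{k,q+1-k}$ is generated by classes that lift, for every $k\ge3$. Then $H_q(D(A))$ is generated by the classes*
$$\big((v_2)-(v_1)\big)z,\qquad \sigma=\{v_1,v_2\}\in I(A),\quad z\in H_{q-1}(D(A_\sigma)).$$

*Proof.* Write a $q$-cycle of $Z_0$ as $\partial\zeta$. After subtracting lifts and boundaries from $\zeta$, we have $\zeta=\sum_\sigma[v_1][v_2]z_\sigma+\zeta_1$, where the $z_\sigma$ are cycles and $\zeta_1\in Z_1$. Apply to $\partial\zeta$ the chain retraction $Z_1\to Z_0$ given by $[v]\tau\mapsto(v)\tau$. ∎

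The next lemma reduces questions about lifting from $k$ to $k-2$.

**Lemma 4.4.** *Let $\sigma\in I(A)$ have $k\ge3$ vertices. There are a regular space $A'$ of rank $m-4$, a simplex $\sigma'\in I(A')$ with $k-2$ vertices, and a chain map $\beta\colon Z(A')\to Z(A)$ raising degree by $2$ and filtration by at most $2$, with the following property. Each section $S'$ for $\sigma'$ has an isomorphism $\iota$ to a section $S$ for $\sigma$ such that*
$$\beta([\sigma']z)\equiv[\sigma]\,\iota z \pmod{Z_{k-1}}\qquad\text{for }z\in C_*(D(S')).$$
*In particular, if $z$ lifts then so does $\iota z$.*

*Proof.* Put $f_1=v_{k-1}$, $f_2=v_k$, $x=f_1-f_2$, and $v_i'=v_i-x$ for $i\le k-2$. Choose isotropic duals of $v'_1,\dots,v'_{k-2},f_1,f_2$, and call the last two $e_1,e_2$. Let
$$N=\langle f_1,f_2,e_1,e_2\rangle,\qquad M'=N^\perp,\qquad e=e_1+e_2,\qquad \sigma'=\{v_1',\dots,v_{k-2}'\}.$$

In the even case let $A'=M'$. In the odd case we have $\lambda(f_i,u)=1$. After adding a multiple of $f_i$ to $e_i$, we may therefore assume that $u=u'+e$ with $u'\in M'$. Since $\lambda(v_i',u')=1$, the vector $u'$ is unimodular. Let $A'=\{a\in M':\lambda(a,u')=1\}$.

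Define $\iota[v]=[v+x]$ and $\iota(a)=(a+e)$, and set
$$t_1=2e_1+e_2+2f_1-f_2,\qquad t_2=e_1+f_2 .$$
Direct computation gives $\lambda(x,e)=\lambda(x,f_i)=0$ and
$$\lambda(f_i,e)=\lambda(t_i,e)=\lambda(x,t_i)=\lambda(f_1,t_2)=\lambda(f_2,t_1)=\lambda(t_1,t_2)=1 .$$
So every term of
$$\beta\zeta=\big([f_1]-(t_1)\big)\big([f_2]-(t_2)\big)\,\iota\zeta$$
has its vertices in $A$, with the required pairings. Each term is also unimodular: its first two vertices are unimodular in $N$, and the others (with $u$, in the odd case) are unimodular modulo $N$. Both factors are cycles, so $\beta$ is a chain map.

Finally, let $U=\langle x,\,v_1'-f_1\rangle$. The $N$-component of a point of $A_\sigma$ lies in $e+\langle f_1,f_2\rangle$. Hence $A_\sigma=(A'_{\sigma'}+e)\oplus U$ and $V_\sigma=V_{\sigma'}\oplus U$. So $S=S'+e$ is a section. ∎

## 5. Acyclicity of the disordered complex

**Proposition 5.1.** *If $A$ is regular of rank $m$, then $H_q(D(A))=0$ for $3q\le m-2c+1$.*

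*Proof.* Induct on $m$. For $q=0$ we need a vertex. An odd model always has one, and an even model with $m\ge2c$ is free, so it has one too.

For $q\ge1$ we have $m\ge2q+2c$, so $H_q(Z)=0$ by (4.1). If $\sigma$ has $k\ge1$ vertices, then Lemmas 4.1 and 4.2 and induction give $H_p(D(A_\sigma))=0$ for $3p\le m-2k-2c+2$. This includes $p=q+1-k$ when $k\ge2$. Apply Lemma 4.3. ∎

To go further we must kill the classes that Lemma 4.3 leaves.

**Lemma 5.2.** *Let $M=\langle v,e\rangle\perp Y\perp M_0$ be symplectic, where $\lambda(v,e)=1$ and $Y=\langle y,y'\rangle$ with $\lambda(y',y)=1$. Put $S=e+Rv+M_0$. Suppose that the projection $D(S+Rb)\to D(S)$ is injective on $H_p$ for every unimodular $b\in Y$. For a $p$-cycle $z$ of $D(S)$, let*
$$\theta=\big((v+y)-(v)\big)z\in H_{p+1}(D(M)).$$
*Then $2\theta=0$. If $0$ is a sum of $r$ units of $R$, then also $r\theta=0$.*

*Proof.* For every $b\in Y$ the vector $v+b$ is a cone point for $D(S)$. So we can define the homology class $\Theta(b)=((v+b)-(v))z$.

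If $\lambda(b,b')=1$, the boundary of $(v+b)(v+b')z$ shows that $\Theta(b)=\Theta(b')$. Hence
$$\Theta(y)=\Theta(y')=\Theta(y+y')=\theta,$$
and $\Theta(-b)=\Theta(b)$ for unimodular $b$. For a unit $\alpha$, the sequence $y,\ y',\ y+\alpha^{-1}y',\ \alpha y$ shows that $\Theta(\alpha y)=\theta$.

Let $b\in Y$ be unimodular and $t\in R$. The isometries $\varepsilon_{v,b}$ and $\varepsilon_{e,tb}$ move each point of $S$ by a multiple of $b$. By hypothesis they therefore send $z$ to cycles homologous to $z$ in $D(S+Rb)$. Every point of $v+Rb$ is a cone point for $D(S+Rb)$. The isometry $\varepsilon_{v,b}$ fixes these points, and $\varepsilon_{e,tb}$ translates them by $tb$. Thus
$$\varepsilon_{v,b}\Theta(b)=\Theta(b),\qquad \varepsilon_{e,tb}\Theta(t'b)=\Theta((t+t')b)-\Theta(tb). \tag{5.1}$$
Taking $t=1$ and $t'=-1$ gives $\varepsilon_{e,b}\Theta(b)=-\Theta(b)$.

For $w\in\{v,e\}$ one computes
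$$\varepsilon_{w,y}\,\varepsilon_{w,y'}=\varepsilon_{w,y+y'}\,T_w .$$
Applying this to $\theta$ gives $T_v\theta=\theta$ and $T_e\theta=-\theta$. The braid relation $T_vT_eT_v=T_eT_vT_e$ now gives $-\theta=\theta$.

It follows that $\varepsilon_{e,\alpha y}$ fixes $\theta$ for every unit $\alpha$. Since $t\mapsto\varepsilon_{e,ty}$ is a homomorphism, $\varepsilon_{e,ty}$ fixes $\theta$ whenever $t$ is a sum of units. For such $t$, (5.1) gives $\Theta((t+\alpha)y)=\Theta(ty)+\theta$. So if $0$ is a sum of $r$ units, then $0=\Theta(0)=r\theta$. ∎

**Proposition 5.3.** *Use coefficients $\mathbb Z[1/2]$, or coefficients $\mathbb Z$ if $0$ is an odd sum of units of $R$. If $A$ is regular of rank $m$, then $H_q(D(A))=0$ for $q\le\lfloor m/2\rfloor-c$.*

*Proof.* Induct on $m$. By (4.1), $H_q(Z)=0$. For $\sigma$ with $k\ge1$ vertices, Lemma 4.2 and induction give
$$H_p(D(A_\sigma))=0\quad\text{for }p\le\lceil m/2\rceil-k-c. \tag{5.2}$$
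So Lemma 4.3 finishes the proof unless $m=2n$ and $q=n-c$. Assume this from now on.

Sections now have odd rank $2g+1$, where $g=n-k$. For $j\ge1$ we have $j+\lfloor(2g+1-j)/2\rfloor\ge g+1$. Lemma 4.2 and induction therefore show that
$$H_{g+1-c}(D(S))\longrightarrow H_{g+1-c}(D(S\oplus V))\quad\text{is bijective} \tag{5.3}$$
for every $S\oplus V$ as in that lemma with $S$ of rank $2g+1$. Note that $g+1-c=q+1-k$.

Let $k\ge3$. By (5.3), every class in $H_{q+1-k}(D(A_\sigma))$ has the form $\iota z$ of Lemma 4.4. The chain $[\sigma']z$ has total degree $q-1$ in $Z(A')$, and $A'$ has rank $2n-4$. By induction and (5.2) for $A'$, all $E^1$-terms of $Z(A')$ in total degree $q-2=(n-2)-c$ vanish. So $z$ lifts, and hence so does $\iota z$.

By Lemma 4.3 it remains to kill the classes $((v_2)-(v_1))z$. Choose isotropic duals $y_1,y_2$ of $v_1,v_2$, and put
$$v=v_1,\qquad e=y_1+y_2,\qquad y=v_2-v_1,\qquad y'=-y_2 .$$
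The space $S$ of Lemma 5.2 is then a section for $\{v_1,v_2\}$. By (5.3), we may take $z$ in $D(S)$, and the hypothesis of Lemma 5.2 holds. That lemma shows that the class is zero. ∎

## 6. Proofs of Theorems A and B

Use the standard basis, with $\lambda(e_{2i-1},e_{2i})=1$. Let $\mathrm{Sp}_{2n-1}$ be the stabiliser of $e_{2n}$ in $\mathrm{Sp}_{2n}=\mathrm{Sp}_{2n}(R)$. Put
$$A_{2n}=R^{2n},\qquad A_{2n-1}=\{x\in R^{2n}:\lambda(x,e_{2n})=1\}.$$
Then $\mathrm{Sp}_m=\mathrm{Aut}(A_m)$. The vertex $e_m$ of $D(A_m)$ has stabiliser $\mathrm{Sp}_{m-1}$, and its left link is equivariantly isomorphic to $A_{m-1}$. Iterating, we obtain for each $k\le m$ a simplex with $k$ vertices and stabiliser $\mathrm{Sp}_{m-k}$.

Let $d(m)=\lfloor m/2\rfloor-c$ in the setting of Theorem A, and $d(m)=\lfloor(m-2c+1)/3\rfloor$ in that of Theorem B.

**Proposition 6.1.** *$H_i(\mathrm{Sp}_m,\mathrm{Sp}_{m-1};L)=0$ for $i\le d(m)$.*

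*Proof.* This is Quillen's argument. Induct on $m$. We may assume that $d=d(m)\ge1$. Then $m\ge2d+2c$, and $d(m-2j)\ge d-j$ for $j\ge0$.

Consider the spectral sequence
$$\mathcal E^1_{k,q}=H_q\big(\mathrm{Sp}_m;C_k(D(A_m))\otimes L\big)\Longrightarrow H_{k+q}\big(\mathrm{Sp}_m;C_*(D(A_m))\otimes L\big).$$
By Section 5 and universal coefficients, the abutment vanishes in degrees at most $d$.

For odd $\nu$, the group $\mathrm{Sp}_\nu$ is transitive on the vertices of $D(A_\nu)$: use the isometries $\varepsilon_{u,y}$ and $z\mapsto z+t\lambda(z,u)u$, with $u=e_{\nu+1}$. For even $\nu>2c$ it is transitive by Corollary 2.2. Since $m-d>2c$, the group $\mathrm{Sp}_m$ is transitive on simplices with $k\le d+1$ vertices. For these $k$ we get $\mathcal E^1_{k,q}=H_q(\mathrm{Sp}_{m-k};L)$.

For a simplex $(a_1,\dots,a_k)$, the transvection $T_{a_j-a_{j+1}}\in\mathrm{Sp}_m$ sends $a_j$ to $a_{j+1}$. It fixes $a_i$ for $i\ne j,j+1$, and it commutes with the stabiliser of the simplex. So all face maps induce the same map on homology. Hence $d^1$ is zero for even $k$ and is stabilisation for odd $k$.

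We claim that
$$\mathcal E^2_{k,q}=0\quad\text{for }k\ge2,\ k+q\le d+1. \tag{6.1}$$
For even $k$, this group is a subquotient of the cokernel of $H_q(\mathrm{Sp}_{m-k-1})\to H_q(\mathrm{Sp}_{m-k})$, and $q\le d-k/2\le d(m-k)$. For odd $k$, it is a subquotient of the kernel of $H_q(\mathrm{Sp}_{m-k})\to H_q(\mathrm{Sp}_{m-k+1})$, and $q+1\le d-(k-1)/2\le d(m-k+1)$. Both vanish by induction.

It follows that $\mathcal E^2_{0,q}=0$ for $q\le d$ and $\mathcal E^2_{1,q}=0$ for $q<d$. These groups are the cokernel and kernel of $H_q(\mathrm{Sp}_{m-1};L)\to H_q(\mathrm{Sp}_m;L)$. ∎

The inclusion $\mathrm{Sp}_{2n}\subset\mathrm{Sp}_{2n+1}$ has a retraction, given by the action on $e_{2n+2}^\perp/Re_{2n+2}$. So $\psi$ is surjective for $i\le d(2n+1)$ and injective for $i\le d(2n+2)-1$. Substituting the two functions $d$ gives Theorems A and B. ∎

## 7. Proof of Theorem C

In this section all coefficients are $\mathbb F_2$ and $c=1$. The ring is $\mathbb F_2$ unless another is indicated. Over $\mathbb F_2$ or $\mathbb Z$, every regular space of rank $m$ is isomorphic to $A_m$.

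By Proposition 5.1, $H_p(D(A_m))=0$ for $3p<m$. For $B=S\oplus V$ as in Lemma 4.2, call $3p-m'$ the *excess* of $H_p(D(B))$. The $j$-th graded piece contributes only when the excess is at least $2j$. So $H_p(D(B))$ vanishes if the excess is negative, and equals $H_p(D(S))$ if the excess is at most $1$.

For $A=A_{3r}$ and $k\ge1$, the summands of $E^1_{k,t-k}$ have excess
$$3(t-r)-k-1. \tag{7.1}$$

**Proposition 7.1.** *For $r\ge2$, there is a nonzero $\mathrm{Sp}_{3r}(\mathbb F_2)$-invariant linear functional on $H_r(D(A_{3r}))$.*

*Proof.* For $r=2$ we use the spectral sequence $\mathcal E$ with $m=6$. Over a field the action is transitive on simplices of each length, so $\mathcal E^2_{3,0}=0$. Thus $\mathcal E^\infty_{1,1}$ is the kernel of $H_1(\mathrm{Sp}_5)\to H_1(\mathrm{Sp}_6)$.

This kernel is nonzero, because $\mathrm{Sp}_5(\mathbb F_2)$ retracts onto $\mathrm{Sp}_4(\mathbb F_2)\cong S_6$, while $\mathrm{Sp}_6(\mathbb F_2)$ is perfect. The abutment in degree $2$ is the space of coinvariants of $H_2(D(A_6))$, since the lower homology vanishes. This proves the case $r=2$.

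Let $r\ge3$ and $A=A_{3r}$. By (4.1), $H_q(Z)=0$ for $q\le r+1$. Moreover $Z_0$ is a retract of $Z_1$, and $E^1_{1,r-1}=0$ by (7.1). So there are equivariant isomorphisms
$$H_r(D(A))\cong H_r(Z_1)\cong H_{r+1}(Z/Z_1).$$
By (7.1), only $k=2$ contributes to $Z/Z_1$ in total degree $r+1$. Only $k\le5$ contributes in total degree $r+2$, and there the classes with $k=4,5$ come from sections.

For odd $k$, repeated use of Lemma 4.4, starting from $k=1$, gives a section all of whose classes lift. So the classes with $k=5$ support no differentials.

For $k=4$, write the class as $\iota z$, in the notation of Lemma 4.4, with $z$ of degree $r-2$. For $A'$ the group $E^1_{1,r-2}$ vanishes, since $3(r-2)<3r-5$. So $[\sigma']z$ is the leading term of a chain $\zeta$ with $z'=\partial\zeta\in Z_0(A')$. We have
$$\lambda(f_i,e+f_1)=\lambda(e+f_1,e)=1,$$
and $f_1,f_2,e+f_1$ is unimodular in $N$. Hence
$$\beta\zeta-[f_1][f_2]\,(e+f_1)\,\iota z'$$
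is a chain of $Z$. It has leading term $[\sigma]\iota z$ and is a cycle modulo $Z_1$. So the classes with $k=4$ support no differentials in $Z/Z_1$ either. Therefore
$$H_r(D(A))\cong\operatorname{coker}\big(d^1\colon E^1_{3,r-1}\to E^1_{2,r-1}\big).$$

For an edge $\sigma$, the space $A_\sigma/V_\sigma$ is isomorphic to $A_{3r-3}$. The functional supplied by induction pulls back to a nonzero functional $\varphi_\sigma$ on $H_{r-1}(D(A_\sigma))$. By invariance, $\varphi_\sigma$ does not depend on the chosen isomorphism. So $\Phi=\sum_\sigma\varphi_\sigma$ is a nonzero invariant functional on $E^1_{2,r-1}$. It remains to show that $\Phi\, d^1=0$.

Let $\sigma=\{v_1,v_2,v_3\}$, and choose a section $S$ whose classes lift. Those classes are killed by $d^1$. The excess is $2$, so only the piece $j=1$ of Lemma 4.2 gives further generators. They are
$$\xi=\big((a+x)-(a)\big)z .$$
Here $a$ is a vertex of $D(S)$, the vector $x\in V_\sigma$ is nonzero, and $z$ is an $(r-2)$-cycle of $D(S_a)$, where $S_a$ is the right link of $a$ in $S$.

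Since the ring is $\mathbb F_2$, we may renumber so that $x=v_1+v_2$. Write $\varphi_{ij}$ for $\varphi_{\{v_i,v_j\}}$. Then $\varphi_{12}(\xi)=0$, because $\xi$ vanishes modulo $x$.

Choose $y$ with $\lambda(v_1,y)=\lambda(v_2,y)=1$ and $\lambda(v_3,y)=0$, and in the odd model also $\lambda(u,y)=0$. The automorphism $\varepsilon=\varepsilon_{x,y}$ of $A$ swaps $v_1$ and $v_2$, and fixes $v_3$. It moves each point of $A_\sigma$ by a multiple of $x$, so it preserves $\{a,a+x\}$.

The space $S_a$ has rank $3r-6$, so $H_{r-2}(D(S_a+\mathbb F_2x))$ has excess $0$. Hence $\varepsilon z$ is homologous to $z$ there. Thus $\varepsilon\xi=\xi$ in homology, and $\varphi_{13}(\xi)=\varphi_{23}(\xi)$. We conclude that
$$\Phi(d^1\xi)=\varphi_{12}(\xi)+\varphi_{13}(\xi)+\varphi_{23}(\xi)=0 .\qquad∎$$

**Lemma 7.2.** *The reduction map $H_r(D(A_{3r}(\mathbb Z)))\to H_r(D(A_{3r}(\mathbb F_2)))$ is onto for all $r\ge0$.*

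*Proof.* The case $r=0$ is trivial. For $r\ge1$, by (4.1), (7.1) and Lemma 4.3, the target is generated by classes $((v_2)-(v_1))z$, with $z$ in any chosen section for $\{v_1,v_2\}$.

By Witt's theorem $\mathrm{Sp}_{3r}(\mathbb F_2)$ is transitive on edges of $I(A_{3r})$, and $\mathrm{Sp}_{3r}(\mathbb Z)\to\mathrm{Sp}_{3r}(\mathbb F_2)$ is onto. So each edge is the reduction of an integral edge. A section for the integral edge is isomorphic to $A_{3r-3}(\mathbb Z)$ and reduces to a section. By induction $z$ comes from it. ∎

**Proof of Theorem C.** Let $r=2k$ and $m=6k$. For $\Lambda=\mathbb Z$ or $\mathbb F_2$, put
$$X(\Lambda)=H_r\big(\mathrm{Sp}_m(\Lambda);C_*(D(A_m(\Lambda)))\big).$$
Since $D(A_m(\Lambda))$ has no homology below degree $r$, this is the space of coinvariants of $H_r(D(A_m(\Lambda)))$. By Proposition 7.1 and Lemma 7.2, the map $X(\mathbb Z)\to X(\mathbb F_2)$ is nonzero.

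The simplices with at most one vertex span a subcomplex. It induces a natural map
$$H_r(\mathrm{Sp}_m(\Lambda),\mathrm{Sp}_{m-1}(\Lambda))\to X(\Lambda),$$
which is onto by (6.1), since $d(m)=r-1$ in the setting of Theorem B. The map
$$H_r(\mathrm{Sp}_m(\Lambda),\mathrm{Sp}_{m-2}(\Lambda))\to H_r(\mathrm{Sp}_m(\Lambda),\mathrm{Sp}_{m-1}(\Lambda))$$
is also onto, because $H_{r-1}(\mathrm{Sp}_{m-1},\mathrm{Sp}_{m-2})=0$ by Proposition 6.1. Therefore
$$H_{2k}(\mathrm{Sp}_{6k}(\mathbb Z),\mathrm{Sp}_{6k-2}(\mathbb Z))\longrightarrow H_{2k}(\mathrm{Sp}_{6k}(\mathbb F_2),\mathrm{Sp}_{6k-2}(\mathbb F_2))$$
is nonzero. If $R$ maps to $\mathbb F_2$, this map factors through $H_{2k}(\mathrm{Sp}_{6k}(R),\mathrm{Sp}_{6k-2}(R))$, which is therefore nonzero. ∎
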